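\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Def}[Prop]{Definition}
\newtheorem*{Def*}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\exc}{\operatorname{exc}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\Rc}{\check R}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}
\newcommand{\tr}{^{\mathsf T}}

\title[TFPLs of arbitrary excess]{Triangular Fully Packed Loop Configurations of Arbitrary Excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary of a triangular fully packed loop configuration (TFPL) is a triple $(u,v;w)$ of $01$-words, and its excess is $d(w)-d(u)-d(v)$, where $d$ counts inversions. For excess at most $2$, Beil expressed the number of TFPLs with a given boundary linearly in terms of numbers of stable TFPLs, with coefficients that count tableaux. In this article her formula is extended to every excess. The coefficients are explicit and lie in $\mathbb Z[\frac12]$, and from excess $3$ on no extension of the same shape has integer coefficients. The extension is derived from constant term formulas for the numbers of TFPLs and of stable TFPLs with arbitrary boundary. The first of these formulas proves a conjecture of Zinn-Justin from 2009.
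\end{abstract}

\section{Introduction}

A \emph{fully packed loop configuration} (FPL) is a subgraph of a square grid in which all vertices have degree $2$ and the external edges are alternately occupied and empty. Its paths pair up the occupied external edges, and this pairing is its \emph{link pattern}. \emph{Triangular fully packed loop configurations} (TFPLs) were introduced in \cite{CKLN} in order to count FPLs whose link pattern has many nested arches. That count is a weighted sum of the numbers $t_{u,v}^w$ of TFPLs with boundary $(u,v;w)$, where $u,v,w$ are $01$-words of the same length.

The number $t_{u,v}^w$ vanishes unless the \emph{excess}
\[
\exc(u,v;w)=d(w)-d(u)-d(v)
\]
is non-negative \cite{Thapper,FN}; here $d(\sigma)$ is the number of inversions of $\sigma$. So far TFPLs have been enumerated one excess at a time. In excess $0$ they are counted by Littlewood--Richardson coefficients \cite{Nadeau,FN}, and excess $1$ was settled by Fischer and Nadeau \cite{FN}.

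\emph{Wieland drift} \cite{BFN} is the analogue for TFPLs of Wieland's gyration \cite{Wieland}. Its fixed points are called \emph{stable}, and $s_{u,v}^w$ denotes the number of stable TFPLs with boundary $(u,v;w)$. Let $\lambda(\sigma)$ be the Young diagram of a word $\sigma$, write $\sigma\le\sigma^+$ if $\lambda(\sigma)\subseteq\lambda(\sigma^+)$, and let $\sigma^\ast$ be the word obtained by reversing $\sigma$ and exchanging $0$ and $1$. Beil \cite{Beil} proved that in excess at most $2$
\begin{equation}\label{Eq:Linear}
t_{u,v}^w=\sum_{\substack{u^+\geq u,\ v^+\geq v:\\ \exc(u^+,v^+;w)\geq 0}} g_{u,u^+}\ g_{v^\ast,(v^+)^\ast}\ s_{u^+,v^+}^w ,
\end{equation}
and she proposed to look for such expressions in higher excess. Her coefficient $g_{\sigma,\sigma^+}$ is the cardinality of the set $G_{\lambda(\sigma),\lambda(\sigma^+)}$ of semi-standard tableaux of shape $\lambda(\sigma^+)/\lambda(\sigma)$ whose entries in the $l$-th column from the right are at most $l$.\footnote{These are the numbers in Theorem~2 of the first arXiv version of \cite{Beil}. In the closed form for two cells in different rows and columns that is printed in the introduction of that version, the second factor should read $|\sigma_R|_1+|\sigma_M|_1+2$.} Columns are counted including the empty ones, so that there is one for each letter $1$ of $\sigma$.

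The first result of this article removes the restriction on the excess. It uses the following coefficients.

\begin{Def*}
Let $\sigma\le\sigma^+$ be words with $m$ ones. Let $a_1<\dots<a_m$ be the numbers of letters to the right of the ones of $\sigma$, and let $b_1<\dots<b_m$ be the same numbers for $\sigma^+$. Then $g_{\sigma,\sigma^+}$ is the coefficient of $x_1^{b_1}\cdots x_m^{b_m}$ in the power series
\begin{equation}\label{Eq:g}
\det\bigl(x_k^{a_l}\bigr)_{1\le k,l\le m}\ \prod_{k=1}^m(1+x_k)^{\frac{m+1}{2}}\prod_{1\le k<l\le m}\left(\frac{1+x_l+x_kx_l}{1+x_k+x_kx_l}\right)^{1/2}.
\end{equation}
\end{Def*}

\begin{Thm}\label{Thm:Linear}
Let the coefficients $g_{\sigma,\sigma^+}\in\mathbb Z[\frac12]$ be as just defined.
\begin{enumerate}
\item Equation \eqref{Eq:Linear} holds for all words $u,v,w$ of the same length, whatever their excess.
\item If $d(\sigma^+)-d(\sigma)\le2$, then $g_{\sigma,\sigma^+}=|G_{\lambda(\sigma),\lambda(\sigma^+)}|$.
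\item Every family of coefficients that has property \textnormal{(2)} and satisfies \eqref{Eq:Linear} in excess $3$ takes the value $\frac12$ at $(0011,1010)$.
\end{enumerate}
\end{Thm}

For example, $t_{0011,0011}^{1010}=17$, whereas the right-hand side of \eqref{Eq:Linear} with tableau numbers as coefficients is $18$. Excess $2$ is thus exactly the range in which \eqref{Eq:Linear} can be read as a count of tableaux, and the proof given here is not bijective. A less symmetric expression with integer coefficients is given in Remark~\ref{Rem:Integer}.

Theorem~\ref{Thm:Linear} is obtained by computing both $t_{u,v}^w$ and $s_{u,v}^w$. This needs some more notation. Fix $n,m\ge0$, set $N=n+m$, and let $\mathcal W$ be the set of words with $n$ zeros and $m$ ones. A word $\sigma\in\mathcal W$ is identified with the sequence $\sigma(1)<\dots<\sigma(n)$ of the positions of its zeros. In the variables $x_1,\dots,x_n$ set
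\[
\bar x_k=\frac{x_k}{1+x_k},\qquad \Delta=\prod_{k<l}(x_l-x_k),\qquad E=\prod_k(1+x_k),\qquad F=\prod_{k\ne l}(1+x_l+x_kx_l).
\]
Let $\operatorname{Sym}$ denote the sum over all permutations of the variables.
\begin{itemize}
\item[--] The Schur polynomial of $\lambda(\sigma)$ is $\sch_\sigma(x)=\det(x_k^{\sigma(l)-1})/\Delta$. A deformation of it is
\[
\chi_\sigma=\operatorname{Sym}\Bigl(\prod_kx_k^{\sigma(k)-1}\prod_{k<l}\frac{1+x_k+x_kx_l}{x_l-x_k}\Bigr).
\]
\item[--] For a symmetric power series $G$ and $\alpha\in\mathbb Z^n$, let $\br{G}_\alpha$ be the coefficient of $\prod_kx_k^{\alpha(k)-1}$ in
\[
G\,\Delta\prod_{k<l}(1+x_l+x_kx_l).
\]
\item[--] Append sufficiently many ones to $w\in\mathcal W$, and match each zero with a later one in the way parentheses are matched. The $n$ resulting pairs $(i,j)$ are the \emph{arches} of $w$. With $(\frac r3)=0,1,-1$ for $r\equiv0,1,2\pmod 3$, set
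\[
P_{w\alpha}=\prod_{\text{arches }(i,j)\text{ of }w}\left(\frac{\#\{k: i\le\alpha(k)<j\}-\frac{j-i-1}2}{3}\right).
\]
\end{itemize}
For Dyck words, $P$ is the change of basis of \cite[Appendix~A]{DZ} at loop weight $1$. The matrix $(P_{w\alpha})_{w,\alpha\in\mathcal W}$ is unitriangular (Lemma~\ref{Lem:P}), so the next theorem determines all numbers $t_{u,v}^w$ and $s_{u,v}^w$.

\begin{Thm}\label{Thm:CT}
For all $u,v,\alpha\in\mathcal W$,
\begin{align}
\sum_{w\in\mathcal W}t_{u,v}^w\,P_{w\alpha}&=\br{\sch_u(\bar x)\,\sch_v(x)\,E^{m+1}}_\alpha,\label{Eq:CT_t}\\
\sum_{w\in\mathcal W}s_{u,v}^w\,P_{w\alpha}&=\br{\chi_u\,\chi_v\,/F}_\alpha.\label{Eq:CT_s}
\end{align}
\end{Thm}

When $0u1$, $0v1$ and $0\alpha1$ are Dyck words, \eqref{Eq:CT_t} is Conjecture~1 of Zinn-Justin \cite{ZJ}. The diagrams $\lambda(u)$ and $\lambda(v)$ play the roles of his $\sigma'$ and $\tau$. His formula has one more variable, whose exponent is $0$, and setting that variable to $0$ gives \eqref{Eq:CT_t}. The conjecture was checked in small sizes in \cite{ZJ}, and no earlier proof seems to be available. By \cite[Proposition~1]{ZJ} it implies the Razumov--Stroganov correspondence. Theorem~\ref{Thm:CT} therefore gives another proof of this theorem of Cantini and Sportiello \cite{CS}, which is not used below.

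Several ideas in the proof come from earlier work. The strategy of combining an exchange relation with one frozen configuration is the one that Knutson and Zinn-Justin use for puzzles \cite{KZ}. Stable TFPLs are in essence their loop puzzles for Grassmannians at loop weight $1$, so \eqref{Eq:CT_s} should be regarded as a form of their product rule for motivic Segre classes. Fully packed loops on the square lattice were shown to be integrable in \cite{DN,JZ}. Weighting oriented TFPLs by their turns goes back to \cite{FN}. The functions and integrals of Section~\ref{Sec:Solution} are versions of those in \cite{TV,DZ}. The main new step is to obtain TFPLs, with all three boundaries, by fusing the $R$-matrix of type $\mathfrak{gl}(2|1)$ at a root of unity. Doing the same for $\mathfrak{gl}(3)$ gives the stable TFPLs, and the two cases are treated together.

\section{Preliminaries}\label{Sec:Preliminaries}

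Throughout, $q^y=e^{\mathrm i\pi y/3}$. Thus $q+q^{-1}=1$, and $\omega=-q^{-1}$ is a primitive third root of unity.

\subsection{Words and Young diagrams}
The rows of $\lambda(\sigma)$ have lengths $\sigma(k)-k$. Hence $\sigma\le\sigma^+$ if and only if $\sigma(k)\le\sigma^+(k)$ for all $k$, and the smallest word of $\mathcal W$ is $\bo=0^n1^m$. The shape $\lambda(\sigma^+)/\lambda(\sigma)$ is a horizontal strip if and only if $\sigma^+$ arises from $\sigma$ by moving each one at most one position to the left, keeping the order of the ones. This is written $\sigma\stackrel{\mathrm h}{\longrightarrow}\sigma^+$.

Let $I$ be the ideal of symmetric power series in $x_1,\dots,x_n$ whose Schur expansion involves only diagrams with more than $m$ columns. The Schur polynomial of a diagram not contained in $\lambda(\alpha)$ is annihilated by $\br{\cdot}_\alpha$, and $\br{\sch_\alpha(x)}_\alpha=1$. Consequently
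\begin{equation}\label{Eq:Ideal}
G\in I\iff\br{G}_\alpha=0\text{ for all }\alpha\in\mathcal W.
\end{equation}

For $w\in\mathcal W$ and $\gamma\in\mathbb Z^n$, set $M_{w\gamma}=\omega^{\operatorname{inv}\gamma}q^{-r}$ if the entries of $\gamma$ consist of one end of each arch of $w$, with $r$ of them being right ends. Otherwise set $M_{w\gamma}=0$. Here $\operatorname{inv}\gamma$ is the number of inversions of the sequence $\gamma$; it is $0$ when $\gamma$ is the sequence of a word.

\begin{Lemma}\label{Lem:P}
The matrix $P$ is unitriangular. Let $c_w$, $w\in\mathcal W$, be numbers and $G$ a symmetric power series such that
\[
\sum_wc_wM_{w\beta}=\Bigl\langle G\prod_k(1+q^{-1}x_k)\Bigr\rangle_\beta\quad\text{for all }\beta\in\mathcal W.
\]
Then $\sum_wc_wP_{w\alpha}=\br{G}_\alpha$ for all $\alpha\in\mathcal W$.
\end{Lemma}

\begin{proof}
For $\alpha\in\mathbb Z^n$ set $Q_{w\alpha}=\sum_{\gamma\le\alpha}\omega^{|\alpha|-|\gamma|}M_{w\gamma}$, where $\le$ is taken entrywise and $|\cdot|$ is the sum of the entries. On $\mathcal W\times\mathcal W$ this matrix is unitriangular.

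First, $Q_{w\alpha}=P_{w\alpha}$ for weakly increasing $\alpha$. This is shown by induction on $n$. Take an arch of the form $(i,i+1)$, and let $r$ be the number of entries of $\alpha$ equal to $i$. If $\alpha(k)>i$, the terms with $\gamma(k)=i$ and with $\gamma(k)=i+1$ cancel. There remain the terms with $\gamma(k)=\alpha(k)=i$ for one of $r$ indices $k$. Delete the arch and the $k$-th entries of $\alpha$ and $\gamma$. Replace the other entries equal to $i$ by $i-1$, and lower those greater than $i$ by $2$. The exponent of $\omega$ in $\omega^{|\alpha|-|\gamma|+\operatorname{inv}\gamma}$ then drops as follows:
\begin{itemize}
\item[--] by $1$ for each $l<k$ with $\alpha(l)=i$;
\item[--] by $2$ for each $l>k$ with $\alpha(l)=i$;
\item[--] by $3$ for each $l$ with $\gamma(l)<i<\alpha(l)$.
\end{itemize}
So $Q_{w\alpha}$ is $\sum_{j=0}^{r-1}\omega^{r-1+j}=(\frac r3)$ times the entry of $Q$ for the reduced data. The factors of $P_{w\alpha}$ belonging to the other arches are unchanged by the reduction, which completes the induction.

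Now set $D_\alpha=\sum_wc_wQ_{w\alpha}-\br G_\alpha$, and let $\epsilon_k$ be the $k$-th unit vector. Since $\sum_{\epsilon\in\{0,1\}^n}q^{-|\epsilon|}Q_{w,\beta-\epsilon}=M_{w\beta}$, the hypothesis says that
\begin{equation}\label{Eq:D1}
\sum_{\epsilon\in\{0,1\}^n}q^{-|\epsilon|}D_{\beta-\epsilon}=0\qquad(\beta\in\mathcal W).
\end{equation}
Moreover,
\begin{equation}\label{Eq:D2}
D_\alpha+D_{\alpha-\epsilon_k}+D_{\alpha-\epsilon_k-\epsilon_{k+1}}=0\qquad\text{if }\alpha(k)=\alpha(k+1).
\end{equation}
Indeed, $\br{G}_\alpha$ satisfies this relation because $(1+x_k+x_kx_{k+1})\Delta\prod_{j<l}(1+x_l+x_jx_l)$ is antisymmetric in $x_k,x_{k+1}$. For $Q_{w\alpha}$, pair each $\gamma$ having $\gamma(k)<\gamma(k+1)$ with the sequence in which these two entries are exchanged. The pair contributes a multiple of $(1+\omega)(1+\omega^{-1}+\omega^{-2})=0$ if $\gamma(k+1)<\alpha(k)$, and a multiple of $1+\omega+\omega^{-1}=0$ if $\gamma(k+1)=\alpha(k)$.

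Finally, $D_\alpha=0$ if $\alpha(1)\le0$. Induction on $|\alpha|$ now gives $D_\alpha=0$ for all weakly increasing $\alpha$ with entries at most $N$: use \eqref{Eq:D1} if $\alpha$ is strictly increasing, and \eqref{Eq:D2} with the least possible $k$ otherwise.
\end{proof}

\subsection{Triangular fully packed loop configurations}
The graph $G^N$ is the subgraph of the square grid induced by the points $(a,b)$ with $0\le b\le N-1$ and $b\le a\le 2N-b$. An \emph{external} edge is attached below each vertex of its bottom row. The vertex $(a,b)$ is called \emph{odd} if $a+b$ is even, and \emph{even} otherwise. For $1\le i\le N$ set
\[
L_i=(i-1,i-1),\qquad \tilde L_i=(i,i-1),\qquad R_i=(N+i,N-i),\qquad B_i=(2i-1,0).
\]

\begin{Def}[\cite{FN}]
A \emph{TFPL} of size $N$ is a subgraph of $G^N$ with the following properties. Its external edges are those at $B_1,\dots,B_N$. The vertices $L_i$ and $R_i$ have degree $0$ or $1$, and all others have degree $2$. No path joins two vertices $L_i$ or two vertices $R_i$.

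Its \emph{boundary} $(u,v;w)$ is given as follows: $u_i$ is the degree of $L_i$; $1-v_i$ is the degree of $R_i$; and $w_i=1$ exactly if $B_i$ is joined to some $L_j$ or to some $B_j$ with $j<i$.
\end{Def}

The three words have the same number of zeros, and the paths between bottom vertices are given by the arches $(i,j)$ of $w$ with $j\le N$; see \cite{FN}. A \emph{drifter} is an occupied vertical edge whose upper vertex is odd. Only the following property of Wieland drift is needed.

\begin{Prop}[{\cite[Theorem 4]{BFN}}]
The stable TFPLs are exactly those without drifters.
\end{Prop}

Set $t_{u,v}^w(0)=s_{u,v}^w$, and let $t_{u,v}^w(1)$ be the number of TFPLs with boundary $(u,v;w)$ in which no $L_i$ is incident to a drifter.

\begin{Lemma}\label{Lem:Strip}
$t_{u,v}^w=\sum t_{u^+,v}^w(1)$, where the sum is over all $u^+$ with $u\stackrel{\mathrm h}{\longrightarrow}u^+$.
\end{Lemma}

\begin{proof}
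An occupied edge at $L_i$ leads to $\tilde L_i$ or is a drifter leading to $\tilde L_{i-1}$. Two such edges never meet, since they would join two left vertices. Replace each drifter $L_i\tilde L_{i-1}$ by the edge $L_{i-1}\tilde L_{i-1}$. This moves some ones of $u$ one position to the left and preserves $v$ and $w$. For given $u$ the operation is invertible.
\end{proof}

\section{A vertex model for TFPLs}\label{Sec:Model}

Fix $\eta\in\{0,1\}$. In this section the numbers $t_{u,v}^w(\eta)$ are expressed through a product of $R$-matrices. Set $[y]=(q^y-q^{-y})/(q-q^{-1})$ and $\kappa(y)=[1+y]/[1-y]$. The identities
\[
[3-y]=[y],\qquad [y]=[y+1]+[y-1],\qquad q^{\pm y}=[1-y]+q^{\pm1}[y]
\]
are used without comment.

\subsection{The $R$-matrix and its fusion}
Let $V$ have the basis $e_0,e_1,e_2$, indexed by three \emph{colours}. Set $\varepsilon(a,b)=\operatorname{sgn}(b-a)$, and extend $\varepsilon$ additively to multisets of colours in both arguments. A multiset is \emph{admissible} if it contains $0$ and $1$ at most once each and $2$ at most $1+\eta$ times. For admissible $S$ of size $k$ set
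\[
f_S=\sum q^{\frac12\sum_{i<j}\varepsilon(a_i,a_j)}\,e_{a_1}\otimes\dots\otimes e_{a_k},
\]
where the sum is over the distinct orderings of $S$. Multisets are written as strings, as in $f_{012}$. Define
\[
U=\sum_{|S|=2}f_Sf_S\tr,\qquad A=\sum_{|S|=3}f_Sf_S\tr,
\]
with $S$ admissible. Explicitly, $U(e_a\otimes e_b)=q^{\varepsilon(a,b)}e_a\otimes e_b+e_b\otimes e_a$ for $a\neq b$. Furthermore, $U$ annihilates $e_0\otimes e_0$ and $e_1\otimes e_1$, and multiplies $e_2\otimes e_2$ by $\eta$. This is the Hecke generator of the Perk--Schultz model \cite{PS}, of type $\mathfrak{gl}(3)$ for $\eta=0$ and of type $\mathfrak{gl}(2|1)$ for $\eta=1$. Let $U_i$ denote $U$ acting on the tensor factors $i$ and $i+1$. Evaluation on basis tensors gives
\begin{equation}\label{Eq:Hecke}
U^2=U,\qquad U_1U_2U_1-U_1=U_2U_1U_2-U_2=A.
\end{equation}
Therefore $\Rc(y)=[1-y]+[y]U$ satisfies the Yang--Baxter and unitarity equations
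\[
\Rc_1(y)\Rc_2(y+y')\Rc_1(y')=\Rc_2(y')\Rc_1(y+y')\Rc_2(y),\qquad \Rc(y)\Rc(-y)=[1-y][1+y].
\]
Note that $\Rc(1)=U$ and $\Rc_1(1)\Rc_2(2)\Rc_1(1)=A$. All these operators preserve the multiset of colours.

Products of $R$-matrices are described by diagrams of \emph{wires} that run downwards and carry parameters. When a wire with parameter $z$, coming from the left, crosses a wire with parameter $z'$, the operator $\Rc(z-z')$ is applied. If any two wires cross at most once, then the product depends only on the permutation of the wires.

The image $W$ of $U$ has the orthonormal basis $f_S$, $|S|=2$. Let two wires with parameters $(z+y,z+y+1)$ cross two wires with parameters $(z,z+1)$. This gives the operator
\begin{equation}\label{Eq:Block}
\Rc_2(y-1)\Rc_1(y)\Rc_3(y)\Rc_2(y+1).
\end{equation}
It preserves $W\otimes W$, because a crossing $U$ within a pair can be moved through it. This is the fusion procedure of \cite{KRS}. On $W\otimes W$ define
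\[
X=U_1U_3U_2-1=U_1(1\otimes A),\qquad \mathcal R(y)=\frac{[1-y]+[y]X}{[y]}+\frac{[y-1]}{[y+1]}(X^2-X),
\]
so that $\mathcal R(1)=X$. The operator $X$ is a ladder with two rungs in the sense of \cite{CKM}. Its entry from $f_S\otimes f_T$ to $f_{S'}\otimes f_{T'}$ is
\begin{equation}\label{Eq:X}
\sum_{l,K}h(S,T;l,K)\,h(S',T';l,K),\qquad h(S,T;l,K)=(e_l\otimes f_K)\tr(f_S\otimes f_T),
\end{equation}
where $l$ is a colour and $K$ is admissible of size $3$. One has $h(S,T;l,K)=q^{(\varepsilon(l,p)+\varepsilon(p,T))/2}$ if $S=\{l,p\}$ and $K=T+\{p\}$, and $h=0$ if there is no such colour $p$.

\begin{Lemma}\label{Lem:Fusion}
\begin{enumerate}
\item On $W\otimes W$ the operator \eqref{Eq:Block} equals $[y]^2[y+1]^2\,\mathcal R(y)$.
\item Let $k\in\{0,1\}$. Then $\mathcal R(y)$ acts on the vectors $f_{ka}\otimes f_{kb}$ in the same way as $\Rc(y)/[y]$ acts on the vectors $e_a\otimes e_b$, where $a,b\ne k$.
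\item The entry of $\mathcal R(y)$ from $f_{12}\otimes f_{02}$ to $f_{02}\otimes f_{12}$ is $\kappa(y-1)^\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Set $a=[y+1]$, $b=[y]$, $c=[y-1]$, so that $b=a+c$. Set $\Pi=U_1U_3$ and $H=\Pi U_2\Pi=X+1$. The operator is
\[
\Pi\,(a+cU_2)\bigl(c^2-bc(U_1+U_3)+b^2\Pi\bigr)(aU_2-b)\,\Pi .
\]
By \eqref{Eq:Hecke}, $\Pi U_2U_1U_2\Pi=\Pi U_2U_3U_2\Pi=2H-1$ on $W\otimes W$. So the operator equals
\[
a^3(aH-b)-a^2bcH+ac\bigl(c^2H-2bc(2H-1)+b^2H^2\bigr).
\]
This quadratic polynomial in $H$ has leading coefficient $ab^2c$, and it takes the values $-a^2bc$ at $H=1$ and $a^3b$ at $H=2$. The same is true of $a^2b^2\mathcal R(y)$.

(2) Here $p\ne k$ in every non-zero term of \eqref{Eq:X}, so $l=k$ and $K=\{k,a,b\}$. The corresponding value of $h$ is $q^{\varepsilon(a,b)/2}$. Hence $X$ acts as $U$, and $X^2=X$.

(3) Order the pairs $(S,T)$ with total content $0122$ as $(12,02)$, $(02,12)$, $(01,22)$, $(22,01)$. For $(l,K)=(2,012)$, $(1,022)$, $(0,122)$ the vectors of values of $h$ are
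\[
(q^{-1/2},q^{1/2},0,q^{-1}),\qquad(1,0,q^{1/2},0),\qquad(0,1,q^{3/2},0).
\]
For $\eta=0$ only the first two entries of the first vector occur. The required entry of $X$ is therefore $1$, and that of $X^2$ is $(q^{-1}+\eta)+(q+\eta)+\eta(q^2+q^{-2})=1+\eta$. Finally, $1+\eta[y-1]/[y+1]=\kappa(y-1)^\eta$.
\end{proof}

\subsection{The partition function}
Consider $N$ \emph{left lines} and $N$ \emph{right lines}, each carrying a copy of $W$. At the top, the left lines $1,\dots,N$ are followed by the right lines $1,\dots,N$. Left line $i$ crosses right line $j$ if $i>j$, and there are no other crossings. Thus the two lines with the same index are adjacent at the bottom.

\begin{Def}
Let $z=(z_1,\dots,z_N)$, and let $u,v,\beta$ be words of length $N$. The number $Z^\beta_{u,v}(z)$ is obtained as follows.
\begin{enumerate}
\item Left line $i$ starts with $f_{01}$ if $u_i=0$, and with $f_{12}$ if $u_i=1$.
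\item Right line $j$ starts with $f_{02}$ if $v_j=0$, and with $f_{01}$ if $v_j=1$.
\item At the crossing of left line $i$ and right line $j$, the operator $\mathcal R(z_i-z_j+1)$ is applied.
\item At the bottom, $(e_{\beta_i}\otimes f_{012})\tr$ is applied to the two lines with index $i$.
\end{enumerate}
\end{Def}

Counting the colours $0$ and $1$ shows that $Z_{u,v}^\beta=0$ unless the three words have the same number of zeros. Set $C=q^{(n-m)/2}$.

\begin{Prop}\label{Prop:Model}
For $u,v,\beta\in\mathcal W$ one has $Z_{u,v}^\beta(0)=C\sum_wt_{u,v}^w(\eta)M_{w\beta}$.
\end{Prop}

\begin{proof}
For $1\le j\le i\le N$ let the \emph{cell} $(i,j)$ be the unit square with lower left corner $(i+j-1,i-j-1)$. For $i=j$ it has no bottom edge, and its vertical edges are external. Every edge of $G^N$ that is not incident to some $L_i$ lies in exactly one cell. The north-west and south-east corners of a cell are even, and the other two are odd. Cell $(i,j)$ represents the crossing of left line $i$ and right line $j$; for $i=j$ it represents the covector at the bottom.

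Orient the paths of a TFPL counted by $t_{u,v}^w(\eta)$ so that they leave the $L_i$ and enter the $R_j$. Orient closed paths and paths between bottom vertices arbitrarily. Give an edge the colour $0$ if it is directed from an odd to an even vertex, $1$ if it is directed the other way, and $2$ if it is empty. The colours around a vertex of degree $2$ then form the multiset $\Omega=\{0,1,2,2\}$. Let $\beta_i$ be the colour of the external edge at $B_i$. For $\eta=1$, every colouring with these local and boundary conditions arises in this way.

Suppose a cell has the colours $l,r,p,p'$ on its left, right, top and bottom edges. Assign to it
\[
S=\{l,p\},\quad T=\Omega-\{r,p\},\quad S'=\{l,p'\},\quad T'=\Omega-\{r,p'\},\quad K=\Omega-\{r\},
\]
where $S,T,S',T'$ sit at its north-west, north-east, south-west and south-east corners. The condition at a vertex says that the two cells meeting there assign the same multiset to it. The multisets at $\tilde L_i$ and $R_j$ are those prescribed by $u$ and $v$. For $\eta=1$, the admissible multisets are exactly those contained in $\Omega$. So by \eqref{Eq:X} the oriented TFPLs are in bijection with the terms of $Z_{u,v}^\beta(0)$. For $\eta=0$ only $K=\{0,1,2\}$ is admissible. This says that the right edge of every cell is empty, that is, that there is no drifter. The multisets of size $2$ are then admissible as well, since each is prescribed at the top or contained in some $K$.

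It remains to find the weight of a term. Each horizontal edge of a cell, of colour $p$ say, contributes $q^{(\varepsilon(l,p)+\varepsilon(p,\Omega)+\varepsilon(r,p))/2}$. Equivalently, a corner of a cell whose vertical edge has colour $a$ and whose horizontal edge has colour $p$ contributes $q^{\theta(a,p)/4}$, where $\theta(a,p)=2\varepsilon(a,p)+\varepsilon(p,\Omega)$. The values are
\[
\theta(2,2)=-2,\qquad\theta(0,2)=\theta(1,2)=0,\qquad\theta(2,0)=\theta(1,0)=1,\qquad\theta(2,1)=-1,\qquad\theta(0,1)=3.
\]
The two corners at a vertex thus contribute $1$ if the path goes straight, $q^{1/4}$ if it turns right, and $q^{-1/4}$ if it turns left.

At $\tilde L_i$ and $R_j$ only one corner is present. Extend each path that ends at some $R_j$ horizontally to the right. Compared with the rule just stated, there is then an extra factor $q^{1/2}$ at $\tilde L_i$ if $u_i=0$, and $q^{-1/4}$ if $u_i=1$. At $R_j$ the extra factor is $q^{-1/4}$ if $v_j=0$, and $q^{-1/2}$ if $v_j=1$. The product of these factors is $q^{(n-3m)/4}$.

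The total turning of a simple path is determined by its ends. A path from the left side to the right side has weight $1$. A path between the bottom and a side has weight $q^{1/4}$. A path between two bottom vertices has weight $q^{1/2}$ if it runs from left to right, and $q^{-1/2}$ otherwise. The two orientations of a closed path contribute $q+q^{-1}=1$. Hence a TFPL with bottom word $w$ contributes $q^{(n-3m)/4}q^{N/4}M_{w\beta}=C\,M_{w\beta}$.
\end{proof}

\begin{Prop}\label{Prop:Frozen}
For $u,v\in\mathcal W$ one has $Z^{\bo}_{u,v}(z)=0$ unless $u=v=\bo$, and
\[
Z^{\bo}_{\bo,\bo}(z)=C\prod_{k\le n<j}\kappa(z_j-z_k)^\eta .
\]
\end{Prop}

\begin{proof}
Consider a non-zero term, given by a multiset on each line segment. The $2n$ lines with indices at most $n$ carry the colour $0$ exactly $2n$ times at the bottom, and no line carries it twice. So every segment of the subtriangle formed by the cells $(i,j)$ with $i\le n$ contains $0$. In particular $u_1=\dots=u_n=0$, so $u=\bo$. Likewise, every segment of the subtriangle with $j>n$ contains $1$.

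Now go through the cells $(i,j)$ by increasing $j$ and, for fixed $j$, by increasing $i$. At each crossing the north-west and south-west multisets are already known. Conservation of colours and the previous paragraph then force both lines to keep their multisets. Left line $i$ carries $01$ for $i\le n$ and $12$ for $i>n$. Right line $j$ carries $02$ for $j\le n$ and $01$ for $j>n$. In particular $v=\bo$.

By Lemma~\ref{Lem:Fusion}, the crossing $(i,j)$ has weight $\kappa(z_i-z_j)^\eta$ if $j\le n<i$, and weight $1$ otherwise. The covectors contribute $q^{1/2}$ for $i\le n$ and $q^{-1/2}$ for $i>n$.
\end{proof}

\section{The exchange relation}\label{Sec:Exchange}

Set $\rho_0(y)=[1-y]$ and $\rho_1(y)=[1+y]$. A \emph{type} is a triple $\tau=(\mu,\nu,\delta)$ with $(\mu,\nu)\in\{(0,0),(0,1),(1,0)\}$ and $\delta=\pm1$. Let $1\le i<N$ and $y=z_i-z_{i+1}$. The symmetric matrix $\Rc_i^\tau(z)$ acts on linear combinations of words through the letters $i$ and $i+1$:
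\[
00\mapsto\frac{\rho_\mu(y)}{\rho_\nu(y)}\,00,\qquad
01\mapsto\frac{q^{\delta y}\,01+[y]\,10}{\rho_\nu(y)},\qquad
10\mapsto\frac{q^{-\delta y}\,10+[y]\,01}{\rho_\nu(y)},\qquad 11\mapsto11.
\]
Let $z^{(i)}$ be $z$ with $z_i$ and $z_{i+1}$ exchanged. Regard $Z(z)$ as a matrix with rows $\beta$ and columns $(u,v)$.

\begin{Prop}\label{Prop:Exchange}
$\Rc_i^{(0,0,+)}(z)\,Z(z)=Z(z^{(i)})\,\bigl(\Rc_i^{(0,\eta,+)}(z)\otimes\Rc_i^{(\eta,0,-)}(z)\bigr)$.
\end{Prop}

\begin{proof}
Let $z$ be generic. In this proof a \emph{scalar} is a factor that does not depend on the words.

\emph{Unfusing.} Replace left line $j$ by two wires $a_j,b_j$ with parameters $z_j+1,z_j$. Replace right line $j$ by two wires $c_j,d_j$ with parameters $z_j,z_j-1$. Let $\mathcal T(z)$ be the product of $R$-matrices for the permutation
\[
(a_1b_1)\cdots(a_Nb_N)\,(c_1d_1)\cdots(c_Nd_N)\ \longrightarrow\ (b_1d_1c_1a_1)\cdots(b_Nd_Nc_Na_N).
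\]
One may first cross the wires within each pair, then cross the pairs, and finally let each $a_j$ cross $d_j$ and $c_j$. The first step is the identity on $W$. The second is described by Lemma~\ref{Lem:Fusion}(1). The third acts on $W\otimes W$ as $U_3(U_2-1)=1\otimes A$. Also $(e_0\otimes e_1\otimes e_2)\tr A=q^{3/2}f_{012}\tr$. So, up to a non-zero scalar, $Z^\beta_{u,v}(z)$ is obtained by applying $\mathcal T(z)$ to the vectors at the top and pairing the result with $\bigotimes_j(e_{\beta_j}\otimes e_0\otimes e_1\otimes e_2)$.

Let $\mathcal S_{\mathrm{bot}}$ be the crossing of the blocks $i$ and $i+1$ of four wires at the bottom. Let $\mathcal S_{\mathrm{top}}$ be the crossing of the pairs $i$ and $i+1$ at the top, on both the left and the right. The Yang--Baxter and unitarity equations give, up to a non-zero scalar,
\begin{equation}\label{Eq:Slide}
\mathcal S_{\mathrm{bot}}\,\mathcal T(z)=\mathcal T(z^{(i)})\,\mathcal S_{\mathrm{top}}.
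\end{equation}
Here the only double crossings to be removed are those of $a_{i+1},b_{i+1}$ with $c_i,d_i$, whose parameters differ generically.

\emph{The top.} Move the initial crossings $U$ of $\mathcal T(z^{(i)})$ upwards through $\mathcal S_{\mathrm{top}}$. Then $\mathcal S_{\mathrm{top}}$ acts on each side as a non-zero scalar times $\mathcal R(y)$, and Lemma~\ref{Lem:Fusion}(2) applies. On the left $k=1$, and the letters $0,1$ correspond to the colours $0,2$. On the right $k=0$, and they correspond to the colours $2,1$. This gives $\Rc_i^{(0,\eta,+)}\otimes\Rc_i^{(\eta,0,-)}$, up to a non-zero scalar.

\emph{The bottom.} The product $\mathcal T(z)$ can also be arranged to end with the crossing $A$ of each triple $a_j,c_j,d_j$. Move these operators $A$ downwards through $\mathcal S_{\mathrm{bot}}$. It then remains to compose $(e_{\beta_i}\otimes f_{012}\otimes e_{\beta_{i+1}}\otimes f_{012})\tr$ with the crossing of the two blocks, each consisting of a single wire and a triple.

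Since $A$ can be moved through crossings, the covector on a triple always remains a combination of the $f_K\tr$ with $K$ admissible. When two triples cross, the total content is $001122$, so both triples have $K=012$ and only a scalar appears. When a triple crosses a single wire of colour $a\in\{0,1\}$, the total content is $\{a,0,1,2\}$. This forces $K=012$ and the colour $a$ on the wire, so again only a factor appears.

This factor does not depend on $a$. To see this, evaluate on a basis tensor in which the single wire and its neighbour in the triple both have colour $a$. The first of the three crossings contributes $[1-y']$, where $y'$ is its parameter. The other two must exchange the colours, and each contributes $[y']$ for its own parameter $y'$. None of these weights involves $a$.

What is left is the crossing of $b_i$ and $b_{i+1}$, which acts on the colours $0,1$ as $[1-y]\,\Rc_i^{(0,0,+)}$.

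Thus \eqref{Eq:Slide} gives the assertion with some scalar in front of the left-hand side. Take $u=v=\beta=0^N$. The corresponding entry of $Z$ is a non-zero constant by Proposition~\ref{Prop:Frozen}, and the $R$-matrices contribute $1$ on both sides. So the scalar is $1$.
\end{proof}

Let $Y(z)$ be a matrix whose rows are indexed by $\mathcal W$ and whose entries are analytic near $z=0$. Say that $Y$ is \emph{of class} $Q$ if $\Rc_i^{(0,0,+)}(z)\,Y(z)=Y(z^{(i)})\,Q_i(z)$ for all $i$.

\begin{Lemma}\label{Lem:Unique}
Two matrices of the same class are equal if their rows $\bo$ are equal.
\end{Lemma}

\begin{proof}
Suppose that $\beta_i\beta_{i+1}=01$ and that row $\beta$ of the difference vanishes identically. Row $\beta$ of the relation then shows that $[z_i-z_{i+1}]$ times the row with these two letters exchanged vanishes. Every word of $\mathcal W$ is reached from $\bo$ by such exchanges.
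\end{proof}

\section{Solutions of the exchange relation}\label{Sec:Solution}

Let $\xi=(\xi_1,\dots,\xi_n)$. All $\xi_k$ and $z_j$ are taken near $0$. For a type $\tau=(\mu,\nu,\delta)$ and $\sigma\in\mathcal W$ set
\[
\Psi^\tau_\sigma(\xi;z)=\operatorname{Sym}_\xi\Bigl(\prod_{k<l}\phi(\xi_k,\xi_l)\prod_k q^{\delta(z_{\sigma(k)}-\xi_k)}\prod_{j<\sigma(k)}[z_j-\xi_k]\prod_{j>\sigma(k)}\rho_\nu(z_j-\xi_k)\Bigr),
\]
where $\phi(\xi,\xi')=[1+\xi'-\xi]/[\xi-\xi']$ if $\mu=\nu$, and $\phi(\xi,\xi')=1/[\xi-\xi']$ otherwise. The poles cancel in the sum. Set also $\mathcal F(\xi)=\prod_{k\ne l}[1+\xi_k-\xi_l]$ and $z_\bo=(z_1,\dots,z_n)$.

\begin{Lemma}\label{Lem:Psi}
As row vectors indexed by $\sigma$, one has $\Psi^\tau(\xi;z)=\Psi^\tau(\xi;z^{(i)})\,\Rc_i^\tau(z)$. Moreover, $\Psi^\tau_\sigma(z_\bo;z)=0$ for $\sigma\ne\bo$, and
\[
\Psi^\tau_\bo(z_\bo;z)=\prod_{k\le n<j}\rho_\nu(z_j-z_k)\cdot
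\begin{cases}\mathcal F(z_\bo)&\text{if }\mu=\nu,\\ \prod_{k<l\le n}\rho_\nu(z_l-z_k)&\text{otherwise.}\end{cases}
\]
\end{Lemma}

\begin{proof}
Set $y=z_i-z_{i+1}$. If $\sigma_i\sigma_{i+1}=11$, then $\Psi_\sigma^\tau$ is symmetric in $z_i,z_{i+1}$. If exactly one of the two letters is $0$, the relation holds term by term, because
\begin{align*}
\rho_\nu(y)\rho_\nu(z_{i+1}-\xi)&=\rho_\nu(z_i-\xi)+[y][z_{i+1}-\xi],\\
\rho_\nu(y)[z_i-\xi]&=[z_{i+1}-\xi]+[y]\rho_\nu(z_i-\xi).
\end{align*}
Both sides of these identities are combinations of $q^{\xi}$ and $q^{-\xi}$, so it suffices to check them at $\xi=z_i$ and $\xi=z_{i+1}$. The two identities below are checked in the same way.

Let $\sigma_i\sigma_{i+1}=00$, and let $\xi,\xi'$ be the variables of these two zeros. Apart from $\phi(\xi,\xi')\,p(\xi,\xi';z)$, where $p(\xi,\xi';z)=\rho_\nu(z_{i+1}-\xi)[z_i-\xi']$, the summand is symmetric in $\xi,\xi'$ and in $z_i,z_{i+1}$. If $\mu=\nu$, then
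\[
p(\xi,\xi';z)-p(\xi,\xi';z^{(i)})=[y][1+\xi-\xi'].
\]
The product of this with $\phi(\xi,\xi')$ is antisymmetric, so it disappears in the sum. If $\mu\ne\nu$, then
\[
p(\xi,\xi';z)-p(\xi',\xi;z)=[\xi-\xi']\,\rho_\mu(y).
\]
Exchanging $z_i$ and $z_{i+1}$ turns $\rho_\mu(y)$ into $\rho_\nu(y)$, as required.

At $\xi=z_\bo$, the term in which $\xi_k=z_{\pi(k)}$ vanishes unless $\pi(k)\ge\sigma(k)\geq k$ for all $k$. So only $\pi=\mathrm{id}$ and $\sigma=\bo$ contribute, and this term has the stated value.
\end{proof}

For $G(\xi)$ symmetric and analytic near $0$, and for $\beta\in\mathcal W$, define
\[
J_\beta[G;z]=\oint\!\cdots\!\oint G(\xi)\prod_{k<l}[\xi_k-\xi_l][1+\xi_k-\xi_l]\prod_k\frac{q^{\xi_k-z_{\beta(k)}}\;\mathrm d\xi_k}{\prod_{j\le\beta(k)}[z_j-\xi_k]\prod_{j\ge\beta(k)}[1-z_j+\xi_k]}.
\]
Each $\xi_k$ runs over a small circle around $0$ that encloses all $z_j$. The measure is normalised by $\oint\mathrm d\xi/[z_j-\xi]=1$.

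\begin{Lemma}\label{Lem:J}
\begin{enumerate}
\item $J_\bo[G;z]=G(z_\bo)\big/\prod_{k\le n<j}\rho_0(z_j-z_k)$.
\item Let $G(\xi;z)$ be symmetric in $\xi$ and symmetric in $z$. Then the matrix with entries $J_\beta[G\,\Psi_\sigma^\tau;z]$ is of class $\Rc^\tau$, and the matrix with entries $J_\beta[G\,\Psi_u^\tau\Psi_v^{\tau'};z]$ is of class $\Rc^\tau\otimes\Rc^{\tau'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The only pole in $\xi_1$ is at $z_1$. After this residue is taken, the factors $[z_1-\xi_l]$ cancel the poles of the other variables at $z_1$. So the only pole in $\xi_2$ is at $z_2$, and so on. The residue at $\xi=z_\bo$ is as stated.

(2) Symmetrise the integrand of $J_\beta[G;z]$. Up to a constant, the result is
\[
G(\xi)\,\frac{\prod_{k<l}[\xi_k-\xi_l]^2}{\prod_{k,j}[z_j-\xi_k][1-z_j+\xi_k]}\ \Psi^{(0,0,-)}_{\beta_N\cdots\beta_1}(\xi;z_N,\dots,z_1).
\]
Reversal exchanges $01$ and $10$, and hence changes the sign of $\delta$. So Lemma~\ref{Lem:Psi} gives $J[G;z^{(i)}]=\Rc_i^{(0,0,+)}(z)\,J[G;z]$ for every fixed $G$. Now apply Lemma~\ref{Lem:Psi} once more, to the functions $\Psi$ inside $J$.
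\end{proof}

It remains to specialise to $z=0$. Set $D_k=[1+\xi_k]$ and change variables by $x_k=[-\xi_k]/D_k$. Then
\begin{gather*}
1+x_k=\frac{[1-\xi_k]}{D_k},\qquad 1+q^{-1}x_k=\frac{q^{\xi_k}}{D_k},\qquad \mathrm d\xi_k=D_k^2\,\frac{\mathrm dx_k}{2\pi\mathrm i},\\
[\xi_k-\xi_l]=D_kD_l(x_l-x_k),\qquad[1+\xi_k-\xi_l]=D_kD_l(1+x_l+x_kx_l).
\end{gather*}
Write $D=\prod_kD_k$ and $|\xi|=\sum_k\xi_k$. Substitution in the definitions gives, at $z=0$,
\begin{equation}\label{Eq:Hom}
\begin{gathered}
\Psi_\sigma^{(0,0,\delta)}=q^{-\delta|\xi|}D^{N-1}\chi_\sigma,\qquad
\Psi_\sigma^{(1,0,\delta)}=q^{-\delta|\xi|}D^{m}\,\sch_\sigma(x),\qquad
\Psi_\sigma^{(0,1,\delta)}=q^{-\delta|\xi|}D^{m}E^m\,\sch_\sigma(\bar x),\\
\mathcal F=D^{2n-2}F,\qquad J_\beta[G;0]=\bigl\langle G\,q^{|\xi|}D^{2n-N-1}\bigr\rangle_\beta .
\end{gathered}
\end{equation}

\section{Proof of Theorem~\ref{Thm:CT}}

The partition function is given by the integral
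\begin{equation}\label{Eq:Integral}
Z_{u,v}^\beta(z)=C\,J_\beta\left[\frac{\Psi_u^{(0,\eta,+)}\,\Psi_v^{(\eta,0,-)}\,\mathcal F^{\eta-1}}{\prod_{k=1}^n\prod_{j=1}^N[1-z_j+\xi_k]}\,;\,z\right].
\end{equation}
Indeed, both sides are of the same class, by Proposition~\ref{Prop:Exchange} and Lemma~\ref{Lem:J}(2). By Lemma~\ref{Lem:Unique} it suffices to compare the rows $\bo$. There both sides vanish unless $u=v=\bo$. In that case, at $\xi=z_\bo$, the numerator and the denominator in \eqref{Eq:Integral} are
\[
\mathcal F(z_\bo)\prod_{k\le n<j}\rho_\eta(z_j-z_k)\rho_0(z_j-z_k)\qquad\text{and}\qquad\mathcal F(z_\bo)\prod_{k\le n<j}\rho_0(z_j-z_k),
\]
for either value of $\eta$. By Lemma~\ref{Lem:J}(1) the right-hand side is therefore $C\prod_{k\le n<j}\kappa(z_j-z_k)^\eta$. This agrees with Proposition~\ref{Prop:Frozen}.

Now set $z=0$ in \eqref{Eq:Integral}. The denominator becomes $D^N$. By \eqref{Eq:Hom}, the powers of $q$ and $D$ combine to $q^{|\xi|}/D=\prod_k(1+q^{-1}x_k)$. Proposition~\ref{Prop:Model} thus gives
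\[
\sum_wt_{u,v}^w(\eta)M_{w\beta}=\Bigl\langle G_\eta\prod_k(1+q^{-1}x_k)\Bigr\rangle_\beta,\qquad G_0=\frac{\chi_u\chi_v}{F},\quad G_1=\sch_u(\bar x)\,\sch_v(x)\,E^m.
\]
By Lemma~\ref{Lem:P}, $\sum_wt_{u,v}^w(\eta)P_{w\alpha}=\br{G_\eta}_\alpha$. For $\eta=0$ this is \eqref{Eq:CT_s}.

For $\eta=1$, sum over horizontal strips as in Lemma~\ref{Lem:Strip}. Pieri's rule gives
\[
\sum_{u\stackrel{\mathrm h}{\longrightarrow}u^+}\sch_{u^+}(\bar x)\equiv\sch_u(\bar x)\prod_k(1-\bar x_k)^{-1}=\sch_u(\bar x)\,E\pmod I.
\]
The terms omitted on the left belong to diagrams with more than $m$ columns. They lie in $I$ by \eqref{Eq:Ideal}, because after multiplication by $\Delta$ each of their monomials has an exponent at least $N$. This proves \eqref{Eq:CT_t}. \qed

\section{Proof of Theorem~\ref{Thm:Linear}}

Two further consequences of Lemma~\ref{Lem:Unique} are needed. The first identifies the basis that is dual to the functionals $\br{\cdot}_\beta$.

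\begin{Lemma}\label{Lem:Basis}
Every symmetric power series $G$ satisfies $G\equiv\sum_{\sigma\in\mathcal W}\br G_\sigma\,\chi_\sigma/F\pmod I$.
\end{Lemma}

\begin{proof}
The matrix with entries $J_\beta[\Psi_\sigma^{(0,0,+)}/\mathcal F;z]$ and the identity matrix are both of class $\Rc^{(0,0,+)}$. Their rows $\bo$ agree by Lemmas~\ref{Lem:Psi} and~\ref{Lem:J}(1), so they are equal. At $z=0$ this says that $\br{\chi_\sigma/F}_\beta$ is $1$ for $\sigma=\beta$ and $0$ otherwise. Now use \eqref{Eq:Ideal}.
\end{proof}

The second exchanges the roles of zeros and ones.

\begin{Lemma}\label{Lem:Duality}
For $\sigma,\beta\in\mathcal W$ and every real number $\gamma$,
\[
\br{\sch_\sigma(\bar x)\,E^{\gamma+\frac{m-n}2}F^{-1/2}}_\beta=\br{\sch_{\sigma^\ast}(x)\,E^\gamma F^{-1/2}}_{\beta^\ast},
\]
where the left-hand side is formed with $n$ variables and the right-hand side with $m$ variables.
\end{Lemma}

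\begin{proof}
All powers below are principal branches near $1$. Set
\[
\mathcal E=\prod_{k,j}\kappa(z_j-\xi_k)^{1/N},\qquad\mathcal K=\prod_{k\le n<j}\kappa(z_j-z_k),\qquad\Theta(z)=\prod_{i<j}\kappa(z_j-z_i)^{1/2}.
\]
Then $\mathcal E=E$ at $z=0$. Since $\kappa(-y)=1/\kappa(y)$, one has $\mathcal E=\mathcal K^{1/N}$ at $\xi=z_\bo$, and $\Theta(z^{(i)})=\kappa(z_i-z_{i+1})\Theta(z)$. Define
\[
Y_{\beta\sigma}(z)=\Theta(z)^{-1}J_\beta\bigl[\Psi_\sigma^{(0,1,+)}\mathcal E^{\gamma-N/2}\mathcal F^{-1/2};z\bigr],\qquad
Y'_{\beta\sigma}(z)=J_{\beta^\ast}\bigl[\Psi_{\sigma^\ast}^{(1,0,+)}\mathcal E^{\gamma}\mathcal F^{-1/2};z^\ast\bigr].
\]
Here $z^\ast=(-z_N,\dots,-z_1)$, and the integrand of $Y'$ is formed with $m$ variables and with $z^\ast$ in place of $z$.

By Lemma~\ref{Lem:J}(2), $Y$ is of class $Q_i=\kappa(z_i-z_{i+1})\Rc_i^{(0,1,+)}$. So is $Y'$. Indeed, the operation $\ast$ fixes $01$ and $10$, exchanges $00$ and $11$, and preserves the difference of neighbouring parameters. It therefore fixes $\Rc^{(0,0,+)}$ and turns $\Rc^{(1,0,+)}$ into $\kappa\,\Rc^{(0,1,+)}$.

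The rows $\bo$ of $Y$ and $Y'$ vanish except at $\sigma=\bo$. By Lemmas~\ref{Lem:Psi} and~\ref{Lem:J}(1),
\[
Y_{\bo\bo}=\Theta^{-1}\,\mathcal K^{\frac12+\frac\gamma N}\prod_{k<l\le n}\kappa(z_l-z_k)^{1/2}=\mathcal K^{\gamma/N}\prod_{n<i<j}\kappa(z_j-z_i)^{-1/2}=Y'_{\bo\bo}.
\]
Hence $Y=Y'$. At $z=0$ the powers of $q$ and $D$ in \eqref{Eq:Hom} cancel on both sides, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Linear}]
(1) Both sides of \eqref{Eq:Linear} vanish unless the three words have the same number of zeros, so let $u,v,w\in\mathcal W$. The definition \eqref{Eq:g} can be written, in $m$ variables, as
\[
g_{\sigma,\sigma^+}=\br{\sch_{\sigma^\ast}(x)\,E^{\frac{m+1}2}F^{-1/2}}_{(\sigma^+)^\ast}.
\]
This expression vanishes unless $\sigma\le\sigma^+$. In $n$ variables set
\[
G_L=\sch_u(\bar x)\,E^{m+\frac{1-n}2}F^{-1/2},\qquad G_R=\sch_v(x)\,E^{\frac{n+1}2}F^{-1/2}.
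\]
Then $\br{G_R}_{v^+}=g_{v^\ast,(v^+)^\ast}$ by definition, and $\br{G_L}_{u^+}=g_{u,u^+}$ by Lemma~\ref{Lem:Duality} with $\gamma=\frac{m+1}2$. Since $I$ is an ideal, Lemma~\ref{Lem:Basis} gives
\[
\sch_u(\bar x)\,\sch_v(x)\,E^{m+1}=G_LG_RF\equiv\sum_{u^+\ge u,\ v^+\ge v}g_{u,u^+}\,g_{v^\ast,(v^+)^\ast}\,\frac{\chi_{u^+}\chi_{v^+}}F\pmod I.
\]
Apply $\br{\cdot}_\alpha$, use Theorem~\ref{Thm:CT} on both sides, and invert $P$. This gives \eqref{Eq:Linear}, since $s^w_{u^+,v^+}=0$ in negative excess.

(2) The series \eqref{Eq:g} equals
\begin{equation}\label{Eq:gsplit}
\det\bigl(x_k^{a_l}\bigr)\prod_{l=1}^m(1+x_l)^l\cdot\prod_{k<l}\left(\frac{1+x_k\bar x_l}{1+x_l\bar x_k}\right)^{1/2}.
\end{equation}
The last product is $1+\frac12\sum_{k<l}(x_k^2x_l-x_kx_l^2)$ plus terms of degree at least $4$. It can therefore be omitted when $d(\sigma^+)-d(\sigma)=\sum_l(b_l-a_l)\le2$. Without it, the coefficient of $x_1^{b_1}\cdots x_m^{b_m}$ is $\det\bigl(\binom l{b_l-a_k}\bigr)$.

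Consider paths with steps $(1,0)$ and $(1,1)$ from the points $(0,a_k)$ to the points $(l,b_l)$. A path that passes below $(l,b_l)$ cannot reach a later endpoint. So in a non-intersecting family the $l$-th path ends at $(l,b_l)$, and by the Lindstr\"om--Gessel--Viennot lemma the determinant counts these families. Write the times at which the $l$-th path rises into the $l$-th column from the right. This is a bijection onto $G_{\lambda(\sigma),\lambda(\sigma^+)}$.

(3) For $(\sigma,\sigma^+)=(0011,1010)$ one has $(a_1,a_2)=(0,1)$ and $(b_1,b_2)=(1,3)$. The binomial determinant is $1$. The last product in \eqref{Eq:gsplit} adds the coefficient of $x_1x_2^3$ in $\frac12(x_2-x_1)(x_1^2x_2-x_1x_2^2)$, which is $-\frac12$. So $g_{0011,1010}=\frac12$.

Now consider \eqref{Eq:Linear} for $(u,v;w)=(0011,0011;1010)$. Both $0011$ and $1010$ are fixed by $\ast$. The only terms whose coefficients are not prescribed by (2) are those with $\{u^+,v^+\}=\{0011,1010\}$. In both of them $s_{u^+,v^+}^{1010}=1$, for instance by \eqref{Eq:CT_s}. The equation therefore determines the coefficient at $(0011,1010)$, and by (1) its value is $\frac12$.
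\end{proof}

In the last example, Theorem~\ref{Thm:CT} gives $t_{0011,0011}^{1010}=17$. It also shows that $s_{u^+,v^+}^{1010}=1$ if $\{u^+,v^+\}$ is one of
\[
\{0011,0101\},\quad\{0101\},\quad\{0101,0110\},\quad\{0101,1001\},\quad\{0011,1010\},
\]
and that $s_{u^+,v^+}^{1010}=0$ otherwise. In this order, \eqref{Eq:Linear} reads $17=4+4+4+4+2\cdot\frac12$.

\begin{Rem}\label{Rem:Integer}
The proof of (1) works for any $G_L$ and $G_R$ with $G_LG_RF=\sch_u(\bar x)\sch_v(x)E^{m+1}$. The square roots serve only to treat the left and right boundaries alike. If this symmetry is given up, one obtains for every excess
\[
t_{u,v}^w=\sum_{u^+\ge u,\ v^+\ge v}\br{\sch_u(\bar x)E^{m+1}/F}_{u^+}\ \br{\sch_v(x)}_{v^+}\ s_{u^+,v^+}^w,
\]
where all coefficients are integers, possibly negative.
\end{Rem}

\end{document}
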